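\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,dx}
\newcommand{\dz}{\,dz}
\newcommand{\data}{\texttt{data}}

\begin{document}

\title[The Cauchy-Dirichlet problem by comparison]{The Cauchy-Dirichlet problem with Orlicz growth:\\ a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baroni and Lindfors on existence, uniqueness and global (H\"older) continuity for parabolic equations with Orlicz growth. We discretize time and compare the discrete solution with two radial barriers and with its own translates. No gradient estimate, iteration or regularization of the operator is involved, and the supercritical growth assumption is not needed. The interior Lipschitz estimate is recovered afterwards from the linear theory.
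\end{abstract}

\maketitle

\section{Introduction}

This paper deals with parabolic equations whose prototype is
\begin{equation}\label{model}
u_t-\divergence\Big(\frac{g(|Du|)}{|Du|}Du\Big)=0\qquad\text{in }\Omega_T:=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain of class $C^{1,\beta}$, $0<\beta<1$, and $g$ is a positive $C^1$ function on $(0,\infty)$ with
\begin{equation}\label{orlicz}
g_0-1\le\frac{sg'(s)}{g(s)}\le g_1-1,\qquad 1<g_0\le g_1<\infty .
\end{equation}
We put $g(0):=0$ and $G(s):=\int_0^sg$, and we normalize $G(1)=1$.

Condition \eqref{orlicz} goes back to Lieberman \cite{Lieb}. For $g_0=g_1=p$ one obtains the evolutionary $p$-Laplacian \cite{DiB}. In general \eqref{model} is neither degenerate nor singular, and then the H\"older estimates of Hwang and Lieberman \cite{HL} do not cover it. Baroni and Lindfors \cite{BL} nevertheless solved the Cauchy-Dirichlet problem with continuous data. They obtain interior continuity from a gradient bound, proved for a regularized equation by a De Giorgi iteration on intrinsic cylinders. They obtain boundary continuity from a second iteration, in which a barrier reduces the oscillation at each scale. The gradient bound has since been established for systems by Diening, Scharle and Schwarzacher \cite{DSS}. It has recently been streamlined by Antonini \cite{An}, who also extends it to bounded solutions for every $g_0>1$. Our purpose is to show that the solvability theorem does not depend on interior regularity theory at all.

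\medskip

As in \cite{BL}, we consider the problem
\begin{equation}\label{CD}
\begin{cases}
u_t-\divergence\A(Du)=0&\text{in }\Omega_T,\\
u=\psi&\text{on }\partial_p\Omega_T:=(\overline\Omega\times\{0\})\cup(\partial\Omega\times(0,T)).
\end{cases}
\end{equation}
The field $\A:\R^n\to\R^n$ is continuous, is $C^1$ away from the origin, and satisfies $\A(0)=0$ and
\begin{equation}\label{structure}
\langle D\A(\xi)\lambda,\lambda\rangle\ge\nu\frac{g(|\xi|)}{|\xi|}|\lambda|^2,\qquad |D\A(\xi)|\le L\frac{g(|\xi|)}{|\xi|}
\end{equation}
for $\xi\neq0$ and $\lambda\in\R^n$, where $0<\nu\le1\le L$. The datum $\psi$ has a concave modulus of continuity $\omega_\psi$ with respect to
\[
d_G\big((x,t),(y,s)\big):=\max\big\{|x-y|,\,[G^{-1}(1/|t-s|)]^{-1}\big\}.
\]
We abbreviate $\data:=\{n,g_0,g_1,\nu,L\}$. The following statement contains the main result of \cite{BL}, Theorem~1.1 there, together with the continuity estimate in their Theorem~1.2.

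\begin{Theorem}\label{Ex}
Under \eqref{orlicz} and \eqref{structure}, problem \eqref{CD} has exactly one solution $u\in C^0(\overline{\Omega_T})$ in the sense of Definition~\ref{def}. For all $z,z'\in\overline{\Omega_T}$,
\begin{equation}\label{modulus}
|u(z)-u(z')|\le c\,\omega_\psi\big(d_G(z,z')^{\gamma}\big)+c\,d_G(z,z')^{\beta\gamma},\qquad \gamma:=\frac1{g_1(g_1+1)},
\end{equation}
where $c$ depends only on $\data$, $\|\psi\|_{L^\infty}$ and $\Omega$. In particular, $u$ is H\"older continuous with respect to $d_G$ whenever $\psi$ is.
\end{Theorem}

In \cite{BL} it is also assumed that, for some $c_\ell,\epsilon>0$,
\begin{equation}\label{below}
g(s)\ge c_\ell\,s^{\frac{n-2}{n+2}+\epsilon}\qquad\text{for }s\ge1 .
\end{equation}
We need this only for the remaining part of \cite[Theorem~1.2]{BL}, the gradient bound. That bound plays no role in the proof of Theorem~\ref{Ex}, which is complete at the end of Section~\ref{sec.concl}. We prove it in Section~\ref{sec.lip}, so that nothing is lost by taking the shorter route.

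\begin{Theorem}\label{Lip}
If \eqref{below} holds as well, then $u$ is locally Lipschitz continuous in the standard parabolic metric, and
\begin{equation}\label{gradient}
\|Du\|_{L^\infty(Q_R)}\le c\bigg(\fint_{Q_{2R}}\big[G(|Du|)+1\big]\dz\bigg)^{\max\{\frac12,\frac2{\epsilon(n+2)}\}}
\end{equation}
whenever $\overline{Q_{2R}}\subset\Omega\times(0,T]$, with $c\equiv c(\data,\epsilon,c_\ell)$.
\end{Theorem}

\subsection{Ideas and technical tools}
The equation is invariant under translations and under the addition of constants. By comparison, the difference between a solution and one of its translates is therefore largest when one of the two points is on the parabolic boundary. So only a boundary estimate is needed. For that, one barrier of radius $r$ suffices, provided we evaluate it at distance $r^2$ from the boundary point. No iteration over scales occurs, and hence no intrinsic geometry. We apply both steps to the implicit Euler scheme, whose comparison principle takes two lines and does not presuppose continuity.

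Each of these tools is classical. Time discretization is Rothe's method \cite{Rothe}, and the passage to the limit is the monotonicity argument of Minty and of Leray and Lions \cite{Lions}; see \cite{Lin} for a related convergence result with Orlicz growth. Comparison with translates is the idea behind the Haar-Rad\'o theorem. Mariconda and Treu \cite{MT} extended it to general moduli of continuity, and Rainer, Siltakoski and Stanin \cite{RSS} to gradient flows with time-independent boundary data. It also underlies the existence theory under the bounded slope condition \cite{BDMS}. These are the closest antecedents of our proof. The exterior ball barrier is a textbook device \cite{GT}, and the use of a family of barriers in place of a single one is explained in \cite{BBGP}. Our contribution is to combine these tools into a proof of Theorem~\ref{Ex}. Apart from basic facts on Sobolev and Orlicz spaces, that proof quotes only the Browder-Minty theorem.

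\section{Preliminary material: notation, the function $g$, weak solutions}\label{sec.prel}

\subsection{Notation}\label{notation}
For $z=(x,t)$ we write $|z|:=\max\{|x|,|t|\}$ and $Q_R(z):=B_R(x)\times(t-R^2,t)$. We set $\Omega_\infty:=\Omega\times(0,\infty)$ and $M:=1+\|\psi\|_{L^\infty}$. Until the end of Section~\ref{sec.concl}, constants $c\ge1$ depend at most on $\data$, $M$ and $\Omega$.

We use the regularity of $\Omega$ only in the following form: there is $\Theta>0$ such that, for every $x_0\in\partial\Omega$ with outer unit normal $N$,
\begin{equation}\label{flat}
\langle x-x_0,N\rangle\le\Theta|x-x_0|^{1+\beta}\qquad\text{for all }x\in\overline\Omega .
\end{equation}

Since $s\le G(s)\le s^{g_1}$ for $s\ge1$, we have
\begin{equation}\label{distances}
|z-z'|\le d_G(z,z')\le|z-z'|^{1/g_1}\qquad\text{if }|z-z'|\le1,
\end{equation}
and $d_G(z,z')>1$ otherwise. Thus, with respect to $|\cdot|$, the datum has the concave modulus
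\[
\omega(s):=\omega_\psi(s^{1/g_1})+2Ms .
\]
We extend $\psi$ to $\R^{n+1}$ by the formula $\min\{M,\inf_{z'\in\partial_p\Omega_T}[\psi(z')+\omega(|z-z'|)]\}$. The extension still has modulus $\omega$ and satisfies $|\psi|\le M$.

\subsection{Properties of $g$ and $\A$}
From now on, all we use about $g$ is that
\begin{equation}\label{doubling}
\alpha^{g_1-1}g(s)\le g(\alpha s)\le\alpha^{g_0-1}g(s)\quad\text{for }0\le\alpha\le1,\ s\geq0,\qquad 1\le g(1)\le g_1 .
\end{equation}
It follows that $g_0G(s)\le sg(s)\le g_1G(s)$, and that the Young conjugate $\widetilde G$ satisfies $\widetilde G(g(s))\le g_1G(s)$. Both $G$ and $\widetilde G$ are doubling. Hence the Orlicz spaces $L^G$ and $L^{\widetilde G}$ are separable, reflexive and dual to each other, and mollifications converge in both \cite{Rao}.

Integrating \eqref{structure} along segments gives
\begin{equation}\label{growth}
|\A(\xi)|\le c\,g(|\xi|),\quad\langle\A(\xi),\xi\rangle\ge c^{-1}g(|\xi|)|\xi|,\quad\langle\A(\xi')-\A(\xi),\xi'-\xi\rangle>0
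\end{equation}
for $\xi'\ne\xi$. In particular $\A$ maps bounded subsets of $L^G$ to bounded subsets of $L^{\widetilde G}$. For a function $v$ and a cutoff $0\le\zeta\le1$ we also have, pointwise,
\begin{equation}\label{cacc}
G(|Dv|)\zeta^{g_1}\le c\,\langle\A(Dv),D(v\zeta^{g_1})\rangle+c\,G(|v||D\zeta|).
\end{equation}
Indeed, let $s=|Dv|$ and $b=|v||D\zeta|$. By \eqref{doubling}, $g(s)\zeta^{g_1-1}\le g(\zeta s)$. Distinguishing whether $b\le\delta\zeta s$ or not, we get $g(s)\zeta^{g_1-1}b\le\delta g(s)s\zeta^{g_1}+g(b/\delta)b$. For small $\delta$, this and \eqref{growth} yield \eqref{cacc}.

\subsection{Weak solutions: uniqueness and stability}

\begin{Definition}\label{def}
A continuous function $u$ on an open set $U\subset\R^{n+1}$ is a \emph{weak solution} if $Du\in L^G_\loc(U)$ and $u_t=\divergence\A(Du)$ in the sense of distributions. A \emph{solution to \eqref{CD}} is a weak solution in $\Omega_T$ that belongs to $C^0(\overline{\Omega_T})$ and equals $\psi$ on $\partial_p\Omega_T$.
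\end{Definition}

In \cite{BL} local integrability is understood up to the time $T$. Our solution has this property too, because it is constructed in $\Omega_\infty$.

We shall use the following chain rule. Let $v\in C^0(U)$, $Dv\in L^G_\loc(U)$, $F\in L^{\widetilde G}_\loc(U)$ and $v_t=\divergence F$. Then
\begin{equation}\label{chain}
\int_U\Phi(v)\varphi_t\dz=\int_U\langle F,D(\Phi'(v)\varphi)\rangle\dz\qquad\text{for }\Phi\in C^2(\R),\ \varphi\in C^1_c(U).
\end{equation}
For the space-time mollifications of $v$ and $F$ this is an integration by parts. The identity passes to the limit because the mollifications of $v$, $Dv$ and $F$ converge locally in $L^\infty$, $L^G$ and $L^{\widetilde G}$, respectively.

\begin{Lemma}[Uniqueness]\label{unique}
Problem \eqref{CD} has at most one solution.
\end{Lemma}

\begin{proof}
Let $v=u_1-u_2$ be the difference of two solutions, let $F=\A(Du_1)-\A(Du_2)$, and let $\delta>0$. Take $\Phi(s)=(s-\delta)_+^3$ and $\varphi=(T-\delta-t)_+^2$ in \eqref{chain}. This is allowed: the set $\{v\ge\delta,\ t\le T-\delta\}$ is compact in $\Omega_T$, and multiplying $\varphi$ by a cutoff equal to one near it changes neither side. We obtain
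\[
-2\int_{\Omega_T}\Phi(v)(T-\delta-t)_+\dz=\int_{\Omega_T}\Phi''(v)\langle F,Dv\rangle\varphi\dz\ge0 .
\]
Hence $v\le\delta$ for $t<T-\delta$. Now let $\delta\to0$, and exchange $u_1$ and $u_2$.
\end{proof}

\begin{Lemma}[Stability]\label{stable}
Let $|u_j|\le M$ and $Du_j\in L^G_\loc(U)$, and let $u_j$ converge locally uniformly to $u\in C^0(U)$. Assume that for every nonnegative $\varphi\in C^1_c(U)$
\begin{align}
\lim_{j\to\infty}\int_U\langle\A(Du_j),D\varphi\rangle\dz&=\int_Uu\varphi_t\dz,\label{H1}\\
\limsup_{j\to\infty}\int_U\langle\A(Du_j),D(u_j\varphi)\rangle\dz&\le\frac12\int_Uu^2\varphi_t\dz.\label{H2}
\end{align}
Then $u$ is a weak solution in $U$, and $Du_j\to Du$ a.e. along a subsequence.
\end{Lemma}

\begin{proof}
By \eqref{cacc} and \eqref{H2} with $\varphi=\zeta^{g_1}$, the sequence $Du_j$ is bounded in $L^G_\loc$. Along a subsequence, $Du_j\rightharpoonup Du$ in $L^G_\loc$ and $\A(Du_j)\rightharpoonup F$ in $L^{\widetilde G}_\loc$. Then $u_t=\divergence F$ by \eqref{H1}. By \eqref{chain}, the right-hand side of \eqref{H2} equals $\int_U\langle F,D(u\varphi)\rangle\dz$. The terms containing $D\varphi$ converge, so
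\[
\limsup_{j\to\infty}\int_U\langle\A(Du_j),Du_j\rangle\varphi\dz\le\int_U\langle F,Du\rangle\varphi\dz .
\]
Together with the two weak convergences, this shows that the nonnegative functions $\langle\A(Du_j)-\A(Du),Du_j-Du\rangle$ tend to zero in $L^1_\loc$, hence a.e. along a subsequence. For fixed $\xi$, the function $\xi'\mapsto\langle\A(\xi')-\A(\xi),\xi'-\xi\rangle$ is continuous, positive for $\xi'\ne\xi$, and increasing along rays from $\xi$. Therefore $Du_j\to Du$ a.e., and $F=\A(Du)$.
\end{proof}

\section{Approximation in time}\label{sec.scheme}

Fix $\tau\in(0,1)$. Let $\psi^\tau$ be a mollification of $\psi$ at scale $\tau$; it is bounded by $M$ and has modulus $\omega$. Put $\psi_k:=\psi^\tau(\cdot,k\tau)$ for integers $k\ge0$, and let
\[
W:=\{v\in L^2_\loc(\R^n):Dv\in L^G_\loc(\R^n)\},\qquad X:=\{v\in W:v=0\text{ a.e. outside }\Omega\}.
\]
With the norm $\|v\|_{L^2}+\|Dv\|_{L^G}$, the space $X$ is a closed subspace of $L^2\times(L^G)^n$, so it is separable and reflexive. For a sequence $w=(w_k)_{k\ge0}$ in $W$ and $\eta\in X$, set
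\[
E_k(w;\eta):=\int_{\R^n}\Big[\frac{w_k-w_{k-1}}\tau\,\eta+\langle\A(Dw_k),D\eta\rangle\Big]\dx,\qquad k\ge1 .
\]
Starting from $u_0:=\psi_0$, we choose successively $u_k\in\psi_k+X$ such that
\begin{equation}\label{scheme}
E_k(u;\eta)=0\qquad\text{for all }\eta\in X .
\end{equation}

This is possible by the Browder-Minty theorem \cite[Chapter~2, Theorem~2.1]{Lions}: a bounded, hemicontinuous, monotone map $\mathcal T$ from a separable reflexive space to its dual is onto, provided $\langle\mathcal Tv,v\rangle/\|v\|\to\infty$ as $\|v\|\to\infty$. Indeed, \eqref{scheme} reads $\mathcal T(u_k-\psi_k)=u_{k-1}-\psi_k$, where
\[
\langle\mathcal Tv,\eta\rangle:=\int_\Omega\big[v\eta+\tau\langle\A(Dv+D\psi_k),D\eta\rangle\big]\dx .
\]
The first three properties follow from \eqref{growth} and dominated convergence. For the last one, \eqref{growth} and Young's inequality give $\langle\A(\xi+\xi'),\xi\rangle\ge c^{-1}G(|\xi|)-c\,G(|\xi'|)$. Hence $\langle\mathcal Tv,v\rangle\ge\|v\|_{L^2}^2+c^{-1}\tau\|Dv\|_{L^G}^{g_0}-C$ with $C$ independent of $v$.

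\begin{Lemma}[Comparison]\label{comparison}
Let $w_k\in W$ and $\eta_k:=(u_k-w_k)_+$. Suppose that $\eta_0=0$ and that, for every $k\ge1$, we have $\eta_k=0$ a.e. outside $\Omega$ and $E_k(w;\eta_k)\ge0$. Then $u_k\le w_k$ a.e. for all $k$.
\end{Lemma}

\begin{proof}
We have $\eta_k\in X$. If $u_{k-1}\le w_{k-1}$, then the monotonicity of $\A$ gives
\[
0\ge E_k(u;\eta_k)-E_k(w;\eta_k)\ge\frac1\tau\int_{\R^n}\eta_k^2\dx .\qedhere
\]
\end{proof}

The sequence $(-u_k)$ solves the same scheme with datum $-\psi$ and field $-\A(-\xi)$, which also satisfies \eqref{structure}. It will therefore always be enough to prove upper bounds. For instance, the choice $w_k=M$ shows that $|u_k|\le M$.

\section{Continuity at the boundary and in the interior}\label{sec.cont}

\subsection{Two radial barriers}

\begin{Proposition}\label{boundary}
There is $r_0\in(0,1)$, depending only on $\data$, $M$ and $\Omega$, such that for $0<r\le r_0$
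\[
|u_k(x)-\psi_k(x)|\le c\,\big(\omega(r)+r^\beta\big)
\]
for all $k\geq0$ and a.e. $x\in\R^n$ such that $\dist(x,\R^n\setminus\Omega)<r^2$ or $k\tau\le r^{g_1+1}$.
\end{Proposition}

\begin{proof}
Both barriers have the form
\[
w_k(x):=\psi^\tau(x_0,t_0)+\omega(4r)+f(|x-y|)+\Lambda|k\tau-t_0|,
\]
where $f\ge0$ is nondecreasing and locally Lipschitz, and
\begin{equation}\label{requirements}
|y-x_0|\le2r,\qquad f(2r)\ge2M,\qquad\Lambda\ge2M/r .
\end{equation}
If $|x-y|\ge2r$ or $|k\tau-t_0|\ge r$, then $w_k(x)\ge M$. Otherwise $(x,k\tau)$ lies within distance $4r$ of $(x_0,t_0)$. In either case $w_k(x)\ge\psi_k(x)$. Consequently $\eta_k=(u_k-w_k)_+$ vanishes for $k=0$, and for every $k$ it vanishes a.e. outside $\Omega\cap B_{2r}(y)$. Integrating by parts, we see that Lemma~\ref{comparison} gives $u_k\le w_k$ as soon as $\A(Dw_k)$ is Lipschitz near $\overline\Omega$ and
\begin{equation}\label{super}
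\divergence\A(Dw_k)\le\frac{w_k-w_{k-1}}\tau\qquad\text{a.e. in }\Omega\cap B_{2r}(y).
\end{equation}
To compute the divergence, let $s=|x-y|$ and complete $e_n=(x-y)/s$ to an orthonormal basis. Where $f$ is smooth and $f'>0$, with $a=D\A(Dw_k)$,
\begin{equation}\label{radial}
\divergence\A(Dw_k)=\frac{f'}s\sum_{i<n}\langle ae_i,e_i\rangle+f''\langle ae_n,e_n\rangle,\qquad \nu\le\frac{f'}{g(f')}\langle ae_i,e_i\rangle\le L .
\end{equation}

\emph{The lateral boundary.} Let $x_0\in\partial\Omega$ and $t_0\ge0$. Put $y:=x_0+(r+9\Theta r^{1+\beta})N$ and require $9\Theta r_0^\beta\le1$. A point $x\in\overline{B_r(y)}$ satisfies $|x-x_0|\le3r$ and $\langle x-x_0,N\rangle\ge9\Theta r^{1+\beta}>\Theta(3r)^{1+\beta}$. By \eqref{flat}, $\overline{B_r(y)}$ does not meet $\overline\Omega$. Choose
\[
f(s):=4M\big(1-(r/s)^m\big)_+,\qquad m:=nL/\nu,\qquad\Lambda:=2M/r .
\]
Then \eqref{requirements} holds, and near $\overline\Omega$ the function $w_k$ is smooth with nonzero gradient. For $r<s<2r$ we have $sf''=-(m+1)f'$ and $f'\ge2^{-m}/r$. So \eqref{radial} gives
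\[
\divergence\A(Dw_k)\le\big[(n-1)L-(m+1)\nu\big]\frac{g(f')}s\le-\frac{g(2^{-m}/r)}{2r}\le-\Lambda,
\]
where the last step holds by \eqref{doubling} if $r_0$ is small. This implies \eqref{super}. For $|x-x_0|<r^2$ we have
\[
f(|x-y|)\le\frac{4Mm}r\big(|x-y|-r\big)_+\le4Mm\,(r+9\Theta r^\beta).
\]
Given $k$, we take $t_0=k\tau$ and conclude that
\begin{equation}\label{upper}
u_k\le w_k\le\psi_k+\omega(r)+\omega(4r)+c\,r^\beta\qquad\text{a.e. in }B_{r^2}(x_0).
\end{equation}

\emph{The initial boundary.} Let $y=x_0\in\Omega$ and $t_0=0$, and choose
\[
f(s):=2M\Big(\frac s{2r}\Big)^q,\qquad q:=\frac{g_0}{g_0-1}.
\]
Since $(q-1)(g_0-1)=1$, \eqref{doubling} gives $g(f'(s))\le g(Mq/r)\,s/(2r)$ for $s\le2r$. Hence
\[
\big|D[\A(Dw_k)]\big|\le c\,\frac{g(f')}s\le c\,r^{-g_1}\qquad\text{for }0<s\le2r .
\]
The field $\A(Dw_k)$ is continuous, and $C^1$ away from $y$, so it is locally Lipschitz in $\R^n$. The right-hand side of \eqref{super} now equals $\Lambda$. Thus \eqref{requirements} and \eqref{super} hold with $\Lambda:=c\,r^{-g_1}$ for a suitable $c$. If $|x-x_0|<r^2$ and $k\tau\le r^{g_1+1}$, then $f(|x-y|)+\Lambda k\tau\le c\,r$, and we obtain \eqref{upper} again.

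In each case we let $x_0$ run through a countable dense set. Since $\omega(4r)\le4\omega(r)$ and $u_k=\psi_k$ outside $\Omega$, the proposition follows.
\end{proof}

\subsection{A global modulus of continuity via translations}

\begin{Proposition}\label{global}
There is a constant $c$ such that, for all $h\in\R^n$ and all integers $i,k\ge0$,
\[
\|u_k-u_{k+i}(\cdot+h)\|_{L^\infty(\R^n)}\le S\big(|(h,i\tau)|\big),\qquad S(\rho):=c\,\omega\big(\rho^{\frac1{g_1+1}}\big)+c\,\rho^{\frac\beta{g_1+1}} .
\]
\end{Proposition}

\begin{proof}
Write $\rho:=|(h,i\tau)|=r^{g_1+1}$. Since $|u_k|\le M$, we may assume $0<r\le r_0$, and then $|h|<r^2$. Suppose that $k=0$, or $x\notin\Omega$, or $x+h\notin\Omega$. Then Proposition~\ref{boundary} applies both to $u_k(x)$ and to $u_{k+i}(x+h)$. As $|\psi_k(x)-\psi_{k+i}(x+h)|\le\omega(r)$, for a.e. such $x$ we get
\[
u_k(x)\le u_{k+i}(x+h)+S(\rho)=:w_k(x).
\]
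In other words, $\eta_k=(u_k-w_k)_+$ satisfies $\eta_0=0$, and both $\eta_k$ and $\eta_k(\cdot-h)$ belong to $X$. A change of variables gives $E_k(w;\eta_k)=E_{k+i}(u;\eta_k(\cdot-h))=0$. By Lemma~\ref{comparison}, $u_k\le w_k$ a.e. in $\R^n$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{Ex}}\label{sec.concl}

By Proposition~\ref{global}, each $u_k$ has a continuous representative. The functions $u^\tau(x,t):=u_{\lceil t/\tau\rceil}(x)$ on $\R^n\times[0,\infty)$ satisfy
\[
|u^\tau|\le M,\qquad|u^\tau(z)-u^\tau(z')|\le S(|z-z'|+\tau),
\]
and $S$ does not depend on $\tau$. Choose a sequence $\tau\to0$ along which $u^\tau$ converges on a countable dense set. As in the Ascoli-Arzel\`a theorem, the convergence is then locally uniform. The limit $u$ satisfies
\begin{equation}\label{limit}
|u|\le M,\qquad|u(z)-u(z')|\le S(|z-z'|),\qquad u=\psi\ \text{ outside }\Omega_\infty .
\end{equation}
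By \eqref{distances} and the definition of $\omega$, this gives \eqref{modulus}.

Let $0\le\varphi\in C^1_c(\Omega_\infty)$, and let $\tau$ be so small that $\varphi=0$ for $t\le\tau$. Test \eqref{scheme} for $k=\lceil t/\tau\rceil$ with $\varphi(\cdot,t)$ and with $u_k\varphi(\cdot,t)$. Using $(u_k-u_{k-1})u_k\ge\frac12(u_k^2-u_{k-1}^2)$ and integrating in $t$, we find
\begin{align*}
\int_{\Omega_\infty}\langle\A(Du^\tau),D\varphi\rangle\dz&=\int_{\Omega_\infty}u^\tau\,\frac{\varphi(x,t+\tau)-\varphi(x,t)}\tau\dz,\\
\int_{\Omega_\infty}\langle\A(Du^\tau),D(u^\tau\varphi)\rangle\dz&\le\frac12\int_{\Omega_\infty}(u^\tau)^2\,\frac{\varphi(x,t+\tau)-\varphi(x,t)}\tau\dz .
\end{align*}
Letting $\tau\to0$ gives \eqref{H1} and \eqref{H2}. By Lemma~\ref{stable}, $u$ is a weak solution in $\Omega_\infty$, so it solves \eqref{CD}. Uniqueness is Lemma~\ref{unique}.\qed

\section{Lipschitz estimates}\label{sec.lip}

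We now assume \eqref{below} and prove Theorem~\ref{Lip}. Constants $c$ in this section depend only on $\data$, $\epsilon$ and $c_\ell$. Replacing $\epsilon$ by $\min\{\epsilon,4/(n+2)\}$ preserves \eqref{below} and the exponent in \eqref{gradient}. That exponent is then $1/\mu$ with $\mu:=\epsilon(n+2)/2\le2$, and \eqref{below} becomes
\begin{equation}\label{below2}
\theta(s):=\frac{g(s)}s\ge c_\ell\,s^{-\frac{2(2-\mu)}{n+2}}\qquad\text{for }s\ge1 .
\end{equation}

We use two facts from the linear De Giorgi-Nash-Moser theory; see \cite{Moser} and \cite[Chapter~VI]{LiebBook}. Let $a$ be a measurable matrix field with $\langle a\xi,\xi\rangle\ge K^{-1}\vartheta|\xi|^2$ and $|a|\le K\vartheta$, for constants $K,\vartheta>0$. Consider $v_t=\divergence(aDv)$ in the local energy class $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$. First, weak solutions are continuous. Second, a nonnegative subsolution $v\in C^0(\overline Q)$ in $Q=B_r(x_0)\times(t_0-r^2/\vartheta,t_0)$ satisfies
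\begin{equation}\label{moser}
v(x_0,t_0)^2\le c(n,K)\fint_Qv^2\dz .
\end{equation}
(The usual statement has $\vartheta=1$; the general case follows by rescaling time.)

\subsection{An a priori estimate}
As in \cite{KM,BL,An}, we exploit the fact that the differentiated equation is uniformly parabolic where $|Du|$ is close to its maximum. To locate such a region we maximize a weighted gradient, a device familiar from harmonic maps \cite{Schoen}.

\begin{Lemma}\label{apriori}
Suppose in addition that $\A\in C^1(\R^n)$ and that $\theta$ lies between two positive constants. Then every weak solution $u$ in $\Omega_\infty$ satisfies \eqref{gradient} whenever $\overline{Q_{2R}}\subset\Omega_\infty$, with $c$ independent of these two constants.
\end{Lemma}

\begin{proof}
Here $Du\in L^2_\loc$, and the spatial difference quotients of $u$ solve linear uniformly parabolic equations. The linear energy inequality bounds them in the local energy class. Hence, for each unit vector $e$, the derivative $D_eu$ is a weak solution of $v_t=\divergence(D\A(Du)Dv)$. In particular $Du$ is continuous.

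Write $Q_{2R}=Q_{2R}(x_*,t_*)$ and $d(x,t):=2R-\max\{|x-x_*|,\sqrt{t_*-t}\}$. Let $z_0=(x_0,t_0)$ maximize $d^{n+2}|Du|^\mu$ over $\overline{Q_{2R}}$, and put $\lambda:=|Du(z_0)|$ and $\rho:=d(z_0)/2\le R$. Since $d\ge R$ on $Q_R$,
\begin{equation}\label{pick}
R^{n+2}\|Du\|_{L^\infty(Q_R)}^\mu\le(2\rho)^{n+2}\lambda^\mu .
\end{equation}
We may therefore assume $\lambda\ge1$ and $\rho>0$. On $Q_\rho(z_0)\subset Q_{2R}$ we have $d\ge\rho$, so $|Du|\le2^{(n+2)/\mu}\lambda$ there.

Let $e:=Du(z_0)/\lambda$, $v:=(D_eu-\lambda/2)_+$ and $\vartheta:=\theta(\lambda)$. On $Q_\rho(z_0)\cap\{v>0\}$ we have $\lambda/2\le|Du|\le c\lambda$, so $\theta(|Du|)$ is comparable to $\vartheta$ and $\vartheta v^2\le c\,G(|Du|)$. The function $v$ is a subsolution of the differentiated equation. It remains one if we replace the coefficients by $\vartheta I$ on $\{v=0\}$, where $Dv=0$ a.e. We apply \eqref{moser} with $r:=\rho\min\{1,\vartheta\}^{1/2}$, for which $Q\subset Q_\rho(z_0)$:
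\[
\frac{\lambda^2}4=v(z_0)^2\le\frac c{r^{n+2}}\int_Q\vartheta v^2\dz\le\frac c{r^{n+2}}\int_{Q_{2R}}G(|Du|)\dz .
\]
By \eqref{below2}, $\rho^{n+2}\lambda^\mu\le c\,r^{n+2}\lambda^2$. Now \eqref{pick} gives \eqref{gradient}.
\end{proof}

\subsection{Truncation of the vector field}
For $0<\delta<1/2$ let $\theta_\delta(s):=\theta(\min\{\max\{s,\delta\},1/\delta\})$ and $g_\delta(s):=s\theta_\delta(s)$, and let $G_\delta(s):=\int_0^sg_\delta$. The function $g_\delta$ satisfies \eqref{doubling} with $\min\{g_0,2\}$ and $\max\{g_1,2\}$ in place of $g_0$ and $g_1$. It also satisfies \eqref{below2}, because $\mu\le2$.

\begin{Lemma}\label{truncation}
There are fields $\A_\delta\in C^1(\R^n)$ with $\A_\delta(0)=0$ that satisfy \eqref{structure} for $g_\delta$, with constants depending only on $\data$, and converge to $\A$ locally uniformly as $\delta\to0$.
\end{Lemma}

\begin{proof}
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Let $P(\xi):=\frac\xi{|\xi|}\int_0^{|\xi|}\chi$. Then $|P|\le2$, $P(\xi)=\xi$ for $|\xi|\le1$, and $DP(\xi)$ is symmetric with eigenvalues in $[0,\min\{1,2/|\xi|\}]$. Set $\A_\delta:=\kappa\A+K_0H$, where
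\[
\kappa(\xi):=\chi(\delta|\xi|/4)-\chi(2|\xi|/\delta),\qquad H(\xi):=g(\delta)P(\xi/\delta)+g(1/\delta)\big[\delta\xi-P(\delta\xi)\big].
\]
Let $Z:=\{\delta\le|\xi|\le4/\delta\}$. From $DH=\theta(\delta)DP(\xi/\delta)+\theta(1/\delta)[I-DP(\delta\xi)]$ and the monotonicity of $g_\delta$ we get
\[
0\le DH\le3\theta_\delta(|\xi|)I\ \text{ in }\R^n,\qquad DH\ge\tfrac12\theta_\delta(|\xi|)I\ \text{ outside }Z .
\]
The cutoff $\kappa$ takes values in $[0,1]$, equals one on $Z$, and satisfies $|D\kappa|\le c/|\xi|$. It is supported in $\{\delta/2\le|\xi|\le8/\delta\}$, where $\theta$ and $\theta_\delta$ are comparable. Thus $\kappa D\A$ and $\A\otimes D\kappa$ are bounded by $c\,\theta_\delta(|\xi|)$. The former is nonnegative and provides the ellipticity on $Z$. The latter vanishes on $Z$, and outside $Z$ it is absorbed by $\frac12K_0DH$ if $K_0\equiv K_0(\data)$ is large. Finally, $|\A_\delta(\xi)-\A(\xi)|\le c\,g(\delta)$ for $|\xi|\le1/\delta$.
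\end{proof}

\begin{proof}[Proof of Theorem \ref{Lip}]
Let $u_\delta$ be the weak solution in $\Omega_\infty$ constructed in Section~\ref{sec.concl} for the field $\A_\delta$ and the same extended datum $\psi$. These functions satisfy \eqref{limit} with a modulus $S$ independent of $\delta$. So they converge locally uniformly in $\R^n\times[0,\infty)$ along a sequence $\delta\to0$.

By \eqref{chain} with $\Phi(s)=s^2/2$,
\begin{equation}\label{energy}
\int_{\Omega_\infty}\langle\A_\delta(Du_\delta),D(u_\delta\varphi)\rangle\dz=\frac12\int_{\Omega_\infty}u_\delta^2\varphi_t\dz\qquad\text{for }\varphi\in C^1_c(\Omega_\infty).
\end{equation}
Together with \eqref{cacc} for $\A_\delta$, this bounds $G_\delta(|Du_\delta|)$ in $L^1_\loc$. By Lemma~\ref{apriori}, $Du_\delta$ is bounded in $L^\infty_\loc$, and so $\A_\delta(Du_\delta)-\A(Du_\delta)\to0$ locally uniformly. The equation for $u_\delta$ and \eqref{energy} now give \eqref{H1} and \eqref{H2}. By Lemmas~\ref{stable} and~\ref{unique}, the limit coincides with $u$ in $\Omega_T$, and $Du_\delta\to Du$ a.e. there along a subsequence. Since $G_\delta\to G$ locally uniformly, \eqref{gradient} passes from $u_\delta$ to $u$ by dominated convergence.

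Lastly, suppose $|Du|\le\lambda$ in $B_r(x)\times(t-r^2,t)\subset\Omega_T$. Testing the equation with a spatial mollifier supported in $B_r(x)$ gives $|u(x,t)-u(x,t-r^2)|\le2\lambda r+c\,g(\lambda)r$. So $u$ is locally Lipschitz in the parabolic metric.
\end{proof}

\subsection{Less regular vector fields}
Both theorems also hold in the setting of \cite[Remark~1]{BL}. There $g$ and $\A$ are only locally Lipschitz away from the origin, \eqref{doubling} and \eqref{growth} still hold, and \eqref{structure} holds a.e., up to a change of $\nu$ and $L$. In the proof of Theorem~\ref{Ex} we differentiate $\A$ only along the two barriers. At the points concerned $f'f''\ne0$, so $x\mapsto Dw_k(x)$ is a local diffeomorphism and the computations remain valid a.e. For Theorem~\ref{Lip}, we mollify $\A_\delta$ at scale $\delta$ and subtract its value at the origin. The conclusions of Lemma~\ref{truncation} are preserved, because $\theta_\delta(|\xi'|)$ and $\theta_\delta(|\xi|)$ are comparable for $|\xi'-\xi|\le\delta$.

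\begin{thebibliography}{99}

\bibitem{An} C.~A. Antonini, \emph{Schauder estimates for quasilinear parabolic equations with general Orlicz growth}, arXiv:2610.27426.

\bibitem{BL} P. Baroni and C. Lindfors, \emph{The Cauchy-Dirichlet problem for a general class of parabolic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017); arXiv:1509.01359.

\bibitem{BBGP} A. Bj\"orn, J. Bj\"orn, U. Gianazza and M. Parviainen, \emph{Boundary regularity for degenerate and singular parabolic equations}, Calc. Var. Partial Differential Equations 52 (2015); arXiv:1310.6845.

\bibitem{BDMS} V. B\"ogelein, F. Duzaar, P. Marcellini and S. Signoriello, \emph{Parabolic equations and the bounded slope condition}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

\bibitem{DiB} E. DiBenedetto, \emph{Degenerate parabolic equations}, Springer, New York, 1993.

\bibitem{DSS} L. Diening, T. Scharle and S. Schwarzacher, \emph{Regularity for parabolic systems of Uhlenbeck type with Orlicz growth}, J. Math. Anal. Appl. 472 (2019); arXiv:1603.05604.

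\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HL} S. Hwang and G.~M. Lieberman, \emph{H\"older continuity of bounded weak solutions to generalized parabolic $p$-Laplacian equations, I: degenerate case; II: singular case}, Electron. J. Differential Equations (2015).

\bibitem{KM} T. Kuusi and G. Mingione, \emph{Potential estimates and gradient boundedness for nonlinear parabolic systems}, Rev. Mat. Iberoam. 28 (2012).

\bibitem{Lieb} G.~M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations 16 (1991), 311--361.

\bibitem{LiebBook} G.~M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{Lin} C. Lindfors, \emph{Obstacle problem for a class of parabolic equations of generalized $p$-Laplacian type}, arXiv:1604.02897.

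\bibitem{Lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{MT} C. Mariconda and G. Treu, \emph{A Haar-Rado type theorem for minimizers in Sobolev spaces}, ESAIM Control Optim. Calc. Var. 17 (2011), 1133--1143.

\bibitem{Moser} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{RSS} R. Rainer, J. Siltakoski and T. Stanin, \emph{An evolutionary Haar-Rado type theorem}, Manuscripta Math. 168 (2022).

\bibitem{Rao} M.~M. Rao and Z.~D. Ren, \emph{Theory of Orlicz spaces}, Marcel Dekker, New York, 1991.

\bibitem{Rothe} E. Rothe, \emph{Zweidimensionale parabolische Randwertaufgaben als Grenzfall eindimensionaler Randwertaufgaben}, Math. Ann. 102 (1930), 650--670.

\bibitem{Schoen} R. Schoen, \emph{Analytic aspects of the harmonic map problem}, in: Seminar on nonlinear partial differential equations, MSRI Publ. 2, Springer, New York, 1984.

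\end{thebibliography}

\end{document}
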